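\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem{con}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{\mathcal T}
\newcommand{\la}{\lambda}

\begin{document}

\title[The square root phenomenon for non-collinear holes]{The square root phenomenon for centrally symmetric tilings of hexagons with non-collinear holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu discovered that the normalized number of centrally symmetric lozenge tilings of a fern-cored hexagon is the square root of the normalized number of all its tilings. Lai and Byun extended this to holes on a line through the center. Off that line the identity is false. We prove that it holds asymptotically for every centrally symmetric system of distant holes of even charge, of any shapes and in any positions around a central hole, in a large hexagon of any proportions. For collinear holes we extend the exact identity to weights with arbitrarily many parameters.
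\end{abstract}

\maketitle

\section{Introduction}

This paper takes its starting point from Ciucu's article \cite{C19} on hexagons with a fern removed from the center. (A fern is a row of lattice triangles pointing alternately up and down, with contiguous bases on one lattice line.) The main theorem of \cite{C19} compares two centrally symmetric ferns of the same length. It shows that the ratio of the numbers of centrally symmetric tilings is the square root of the ratio of the numbers of all tilings.

Ciucu conjectured that this \emph{square root phenomenon} persists for any number of ferns on a line through the center. This was proved by Lai \cite{Lai}, following the shuffling theorem of Lai and Rohatgi \cite{LR}, and then by a short argument of Byun \cite{Byun}. These are the most general forms of the phenomenon known to us, and they require all the holes to lie on one line.

We remove this requirement. The exact identity does not survive (Remark 1), but it is restored in the limit of large separations. In that limit the holes need not be ferns, and the two systems being compared need not have the same shapes, positions or charges. The one real restriction is that the holes away from the center have even charge.

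The wider context is the analogy between holes in tilings and electric charges, established for large families of holes by Ciucu \cite{Cscal} and for monomers by Dub\'edat \cite{Dub}. For some special holes in wedges, correlations are known to behave like roots of bulk correlations, as in the method of images \cite{CF,Cwedge}. Our main theorem is a law of this kind for the rotation by $180^\circ$.

\section{Statement of main results}

Let $x_0,x_1,x_2$ be linear functions with sum zero whose integer level sets are the lines of the triangular lattice, with $x_0$ increasing upwards. The rotation by $180^\circ$ about the origin $O$ is written as a minus sign. We denote by $\M(R)$ the number of lozenge tilings of a region $R$, and by $\M_\odot(R)$ the number of centrally symmetric ones.

Let $H$ be the hexagon $\{|x_j|\le N_j,\ j=0,1,2\}$. We assume that its side-lengths $N_{j+1}+N_{j+2}-N_j$ are even, so that $\M_\odot(H)>0$ \cite{Sta}. By $H\to\infty$ we mean that they grow with fixed positive limiting ratios. The triangle with sides $N_0,N_1,N_2$ then has limiting angles $\theta_0,\theta_1,\theta_2$, with $\theta_j$ opposite $N_j$.

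The \emph{charge} of a finite set of unit triangles is the number of up-pointing ones minus the number of down-pointing ones. For a set $S$ of charge zero, assumed centrally symmetric in the second formula, put
\[
\omega(S)=\lim_{H\to\infty}\frac{\M(H\setminus S)}{\M(H)},\qquad
\omega_\odot(S)=\lim_{H\to\infty}\frac{\M_\odot(H\setminus S)}{\M_\odot(H)}.
\]
We will see that these limits exist.

A \emph{hole} is any finite set of unit triangles, connected or not, whose complement in the plane can be tiled. By compactness, this just says that it can be surrounded by arbitrarily large tiled neighborhoods, without which there would be nothing to count. By \cite{C17}, every fern is a hole.

\begin{theo}\label{main}
Let $C=-C$ be a hole, possibly empty, and let $A_1,\dotsc,A_m$ be holes of even charge. Let $\tau_i=\tau_i(r)$ be lattice vectors such that the $2m$ vectors $\pm\tau_i/r$ have distinct limits as $r\to\infty$. Set
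\[
S_r=C\cup\bigcup_{i=1}^m\bigl((A_i+\tau_i)\cup-(A_i+\tau_i)\bigr).
\]
Then $\omega(C)>0$, $\omega(S_r)>0$ for large $r$, and
\begin{equation}\label{eqmain}
\lim_{r\to\infty}\frac{\omega_\odot(S_r)^2}{\omega(S_r)}=\frac{\omega_\odot(C)^2}{\omega(C)}.
\end{equation}
The right hand side is $1$ if $C$ is empty, and it is positive if $C$ is a fern of length divisible by $4$.
\end{theo}

By Theorem 1 of \cite{C19}, the right hand side of \eqref{eqmain} is the same for all centrally symmetric horizontal ferns $C$ of a given length divisible by $4$. We therefore obtain the following.

\begin{cor}
Let $S_r$ and $S'_r$ be any two systems as in Theorem \ref{main}. Suppose that their central holes are both empty, or are horizontal ferns of the same length, divisible by $4$. Then
\[
\lim_{r\to\infty}\lim_{H\to\infty}\
\frac{\M_\odot(H\setminus S_r)}{\M_\odot(H\setminus S'_r)}\Bigg/
\sqrt{\frac{\M(H\setminus S_r)}{\M(H\setminus S'_r)}}=1.
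\]
\end{cor}

\noindent\textsc{Remark 1.} The exact identity can fail even when a single pair of ferns off the axis is reshuffled. Take the hexagon with horizontal sides $2$ and slanted sides $3$. The lattice line just below its top side has three unit segments. Remove a fern with two unit lobes based on the first two of them, together with its image through the center. Let $j$ be the position of the down-pointing lobe of the upper fern. If the vertical lozenges on the horizontal diagonal occupy positions $s_1<s_2<s_3$, the upper half has
\[
\#\{i:s_1\le i<s_2,\ i\le j\}\cdot\#\{i:s_2\le i<s_3,\ i>j\}
\]
tilings. Summing gives $(\M,\M_\odot)=(35,5)$ for $j=2$ and $(10,2)$ for $j=1$, and $(5/2)^2\ne35/10$.

\medskip
Our second result is exact. Consider the hexagon with horizontal sides $a$ and slanted sides $b$, and number the unit segments of each horizontal lattice line in it from the left. Choose real numbers $y_1<\dots<y_{a+b}$ with $y_{a+b+1-i}=-y_i$. A vertical lozenge centered on the $i$th segment of the $k$th line above or below the horizontal diagonal, $k\ge1$, gets weight $(y_{i+k}-y_i)/k$. All other lozenges get weight $1$. In weighted counts, $\M$ sums the weights of all tilings, and $\M_\odot$ sums the square roots of the weights of the symmetric ones.

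For $U\subset\{1,\dots,a+b\}$ put $U^*=\{a+b+1-i:i\in U\}$ and $\Delta(U)=\prod(y_j-y_i)$, the product being over $i<j$ in $U$. Let $H_U$ be obtained by removing, along the diagonal, the up-pointing unit triangles in positions $U$ and the down-pointing ones in positions $U^*$.

\begin{theo}\label{exact}
If the multisets $U\uplus U^*$ and $V\uplus V^*$ are equal and $\M_\odot(H_V)\neq0$, then
\[
\frac{\M_\odot(H_U)}{\M_\odot(H_V)}=\sqrt{\frac{\M(H_U)}{\M(H_V)}}=\frac{\Delta(U)}{\Delta(V)}.
\]
\end{theo}

For equally spaced $y_i$ this is the theorem of Lai and Byun, which contains that of \cite{C19} after removal of forced lozenges.

Both theorems rely on the following identity. It is a form of an observation of Kuperberg \cite{Kup} on color-reversing symmetries, and its proof is the classical cycle argument for $\det=\operatorname{Pf}^2$.

\begin{lem}\label{sign}
Let $R$ be a finite region with positive lozenge weights, both symmetric about a point $O$. Fix an open ray from $O$ along a lattice line, and let $c(\T)$ be the number of lozenges of the tiling $\T$ centered on it. Then
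\[
\M_\odot(R)^2=\Bigl|\sum_\T(-1)^{c(\T)}\wt(\T)\Bigr|.
\]
\end{lem}

\section{Proof of Lemma \ref{sign} and Theorem \ref{exact}}

\begin{proof}[Proof of Lemma \ref{sign}]
View tilings as perfect matchings of the dual graph. The superposition of $\T$ and $-\T$ consists of doubled edges and disjoint cycles, which the rotation permutes. An edge through $O$, if used, is doubled. An invariant cycle surrounds $O$. A non-invariant cycle does not, since otherwise it and its image would be nested and congruent.

If there is an invariant cycle, switch $\T$ along the innermost one. This preserves the superposition and the weight. It changes the parity of $c$, because the cycle crosses the ray an odd number of times. So these tilings cancel.

For the remaining $\T$, select one cycle from each pair $\{\Gamma,-\Gamma\}$ by a fixed rule. Switching $\T$ along all selected cycles gives a symmetric tiling $\T_1$, and switching along all the others gives a symmetric tiling $\T_2$. Moreover $\wt(\T)^2=\wt(\T_1)\wt(\T_2)$.

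Conversely, take two symmetric tilings. By parity, an edge through $O$ lies in both or in neither. Their superposition has no invariant cycle. Indeed, the rotation would shift such a cycle by half its length, which is odd because the two orientations of triangles are exchanged; it would then map edges of $\T_1$ to edges of $\T_2$. Hence $\T\mapsto(\T_1,\T_2)$ is a bijection. None of the cycles involved surrounds $O$, so $c$ has the same parity on all symmetric tilings and all the remaining $\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $f^k_p(i)$ be the divided difference of $y^p$ at $y_i,\dots,y_{i+k}$. For $s_1<\dots<s_{b-k}$ let $D_k(s)=\det(f_p^k(s_j))$, where $k\le p<b$. We have $f^k_k=1$ and
\[
f^k_p(i+1)-f^k_p(i)=(y_{i+k+1}-y_i)f^{k+1}_p(i).
\]
Subtracting consecutive columns therefore gives
\[
D_k(s)=\sum_{s_j\le i_j<s_{j+1}}D_{k+1}(i)\prod_j(y_{i_j+k+1}-y_{i_j}).
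\]
The range of summation is the interlacing condition for vertical lozenges on consecutive lines \cite{CLP}, and $D_0$ is a Vandermonde determinant. So the upper half of the hexagon, with dents in a set $S$ of $b$ positions, has weighted count $\Delta(S)/h$, where $h=0!\,1!\cdots(b-1)!$.

We now cut along the diagonal, as in \cite{Byun}. The tilings of $H_U$ whose vertical lozenges on the diagonal occupy the set $Z$ have total weight
\[
\frac{\Delta(U\cup Z)\Delta(U^*\cup Z)}{h^2}
=\Delta(U)^2\,\frac{\Delta(Z)^2}{h^2}\prod_{z\in Z}\ \prod_{i\in U\uplus U^*}|y_z-y_i|.
\]
Replacing $U$ by $V$ changes only the factor $\Delta(U)^2$. Sum over $Z$, once without signs and once with the signs of Lemma \ref{sign}, which depend only on $Z$.
\end{proof}

\section{Two coupling functions}

Label a unit triangle by the midpoints of the ranges of $x_0,x_1,x_2$ on it. This is a triple of half-integers, with sum $1/2$ for up-pointing triangles $u,v$ and sum $-1/2$ for down-pointing triangles $d$. The neighbors of $d$ are $d+\varepsilon_j$, where the $\varepsilon_j$ are the unit vectors. Coordinate indices are read modulo $3$.

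Put $\nu_u=\prod_j(\sin\theta_j)^{u_j}$. Let $K$ be the adjacency matrix rescaled by $\nu_u/\nu_d$, so that $K(d,d+\varepsilon_j)=\sin\theta_j$.

Give each unit triangle a \emph{lift}, that is, a real value of the polar angle of its center. Angles are measured so that the half-plane $x_j>0$ consists of those within $\pi/2$ of $2\pi j/3$. For $n\in\mathbb Z$, let $\Pi_n$ be the set of lifted triangles whose angle is within $\pi/2$ of $2\pi n/3$.

For adjacent $d,u$, set $\widetilde K(d,u)=K(d,u)$ if their angles are within $\pi/3$ of each other modulo $4\pi$, and $\widetilde K(d,u)=-K(d,u)$ otherwise. Changing a lift by $2\pi$ changes the sign of a row or column. When we write $d=-v$, the angle of $d$ is that of $v$ minus $\pi$. With this convention $\widetilde K(-v,u)$ is skew-symmetric in $u,v$.

Call a finite set $S$ of closed unit triangles \emph{even} if each connected component consists of an even number of triangles. If $S$ is even, a cycle in the superposition of two tilings of $H\setminus S$ encloses an even number of triangles, and so has length $2$ modulo $4$. Thus all tilings enter the determinant of $K$ on $H\setminus S$ with the same sign. In the determinant of $\widetilde K$ they enter, up to an overall sign, with the signs of Lemma \ref{sign}. In particular, the restrictions $K_H$ and $\widetilde K_H$ to $H$ are invertible. Jacobi's complementary minor identity gives, for even $S$ of charge zero (symmetric in the second formula),
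\begin{equation}\label{jac}
\frac{\M(H\setminus S)}{\M(H)}=\nu(S)\,|\det K_H^{-1}[S]|,\qquad
\frac{\M_\odot(H\setminus S)^2}{\M_\odot(H)^2}=\nu(S)\,|\det \widetilde K_H^{-1}[S]|.
\end{equation}
Here $[S]$ denotes the submatrix indexed by the up- and down-pointing triangles of $S$, and $\nu(S)=\prod_{u\in S}\nu_u/\prod_{d\in S}\nu_d$.

We now describe the limits of the two inverses. Choose complex numbers $\xi_j$ of modulus $1$ with $\xi_{j+1}/\xi_j=-e^{-i\theta_{j+2}}$. Then $\sum\xi_j\sin\theta_j=0$. Hence the rational functions
\[
e_u(\la)=\prod_j(\xi_j\la-\bar\xi_j)^{u_j-1/2},
\]
which are of degree $-1$, satisfy
\begin{equation}\label{rec}
\sum_j\sin\theta_j\,e_{d+\varepsilon_j}=0.
\end{equation}
Their zeros and poles are among the points $\eta_j=\bar\xi_j/\xi_j$. Choose arguments $\vartheta_n$ of $\eta_n$, $n\in\mathbb Z$, with $\vartheta_{n+1}-\vartheta_n=2\theta_{n+2}$. Let $R_n$ be the ray from $0$ to $\infty$ of argument $(\vartheta_{n-1}+\vartheta_{n+1})/2$. This argument also fixes the branch of the square root on $R_n$. If $u\in\Pi_n$, then $e_u$ has no pole with $\vartheta_{n-1}<\arg\la<\vartheta_{n+1}$.

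Define
\[
P(u,-v)=\frac1\pi\int_{R_j}e_u(\la)e_v(\la)\,d\la ,
\]
where $j$ is any index with $u_j+v_j\ge1$. By Cauchy's theorem the choice is immaterial. This is Kenyon's coupling function \cite{Ken}. One has $P(d+\varepsilon_j,d)=\theta_j/(\pi\sin\theta_j)$, and together with \eqref{rec} this gives $KP=PK=1$.

Next, for $u\in\Pi_n$ and $v\in\Pi_{n'}$ with $n\le n'\le n+3$, define
\[
I_{n,n'}(u,v)=\frac{i}{\pi^2}\int_{R_n}\int_{R_{n'}}e_u(\la)e_v(\mu)\kappa(\la,\mu)\,d\mu\,d\la,
\quad
\kappa(\la,\mu)=\frac{\la+\mu}{2\sqrt\la\sqrt\mu\,(\la-\mu)}.
\]
If $n'=n$ or $n'=n+3$, we turn $R_{n'}$ slightly so that $0<\arg\mu-\arg\la<2\pi$. On distinct rays $\kappa=O(|\la\mu|^{-1/2})$, so the integral converges. Multiplying all $\xi_j$ by a common unit factor rotates the $\la$-plane and changes neither $P$ nor $I$. Thus the three lattice directions play the same role.

\begin{prop}\label{limit}
As $H\to\infty$, the matrix $K_H^{-1}$ converges entrywise to $P$, and $\widetilde K_H^{-1}$ converges entrywise to a matrix $G$. For $u\in\Pi_n$, $v\in\Pi_{n'}$ and $n\le n'\le n+3$,
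\[
G(u,-v)=P(u,-v)+I_{n,n'}(u,v).
\]
\end{prop}

The assertion about $G$ is the one that is new (for local limits in the hexagon see \cite{Gor}, and for branched inverse kernels in the plane see \cite{Dub}). We prove both together. In Step 1 we use the spectral projection method of Borodin and Olshanski \cite{BO}.

\begin{proof}
\emph{Step 1: the horizontal axis.} Write $\theta=\theta_0$. For half-integers $t$ let $u(t)=(\frac12,t,-t)\in\Pi_0$ and $d(t)=-u(-t)$, and let $L_t$ be the Legendre polynomial of degree $|t|-\frac12$. We claim that
\begin{align}
K_H^{-1}(u(t),d(t'))&\to\frac{(-1)^{t-t'}}{2\pi\sin\theta}\int_{-\theta}^\theta e^{i(t-t')\varphi}\,d\varphi,\label{ax0}\\
\widetilde K_H^{-1}(u(t),d(t'))&\to-\frac{(-1)^{t-t'}(t+t')}{2\sin\theta}\int_{\cos\theta}^1L_t(s)L_{t'}(s)\,ds.\label{ax1}
\end{align}
Take all lifts in $(-3\pi/2,\pi/2)$. Then the only signs in our matrices are signs $\sg(t)$ on the pairs $u(t),d(t)$, with $\sg=1$ for $K$ and $\sg(t)=-t/|t|$ for $\widetilde K$. For the moment we omit the rescaling by $\nu$. Assume $D=N_2-N_1\ge0$; the other case is the mirror image.

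Let $f$ be the column $d(t')$ of the inverse. The upper half of $H$ is the trapezoid $\{0\le x_0\le N_0,\ x_1\ge-N_1,\ x_2\ge-N_2\}$ with the corner $x_1>N_1$ cut off. Extend $f$ by zero to this corner. The equations at the down-pointing triangles say that each row of values $(-1)^{u_1-1/2}f(u)$ is the forward difference of the row below, and that the row above the top one vanishes. So the solutions in the upper half are exactly those with
\[
f(u(t))=(-1)^{t-1/2}W(t)F(t),\qquad W(t)=\prod_{N_1<t_0<N_2}(t_0-t).
\]
Here $t_0$ runs over half-integers, and $F$ is a polynomial of degree less than the even number $b=N_0-D$.

By rotation, each such polynomial $F_1$ gives a function on the down-pointing triangles of the lower half which equals $(-1)^{t-1/2}W(-t)F_1(t)$ at $d(t)$ and sums to zero around each up-pointing triangle there. Multiply the equations for $f$ in the lower half by this function and add. With $w(t)=W(t)W(-t)$, we get
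\[
\sum_{|t|<N_1}\sg(t)w(t)F(t)F_1(t)=(-1)^{t'-1/2}W(-t')F_1(t').
\]
Hence the desired entry is $(-1)^{t-t'}W(t)W(-t')\mathcal K(t,t')$, where $\mathcal K$ is the reproducing kernel of the form on the left.

Let $\mathcal K_0$ be the reproducing kernel of the polynomials of degree less than $b$ for the weight $w(t)$. Let $\mathcal K_1$ be that of the even ones for the weight $|t|w(t)$. For $K$ we have $\mathcal K=\mathcal K_0$. For $\widetilde K$ we have $\mathcal K=-(t+t')\mathcal K_1$, as one checks separately on even and on odd $F_1$.

Put $B(t)=(N_1-\frac12-t)(N_2+\frac12+t)$, so that $w(t)B(t)=w(t+1)B(-t-1)$. For $\delta=0,1$ consider the operator
\[
F\mapsto-\frac1{N_1N_2}\sum_\pm\Bigl(1\pm\frac1{2t}\Bigr)^{\delta}B(\pm t)\bigl(F(t\pm1)-F(t)\bigr),
\]
restricted to even functions if $\delta=1$. It is symmetric for the weight $|t|^\delta w(t)$. It is triangular on polynomials, with eigenvalue $k(k+2D+1+\delta)/(N_1N_2)$ in degree $k$. So $\mathcal K_\delta$ is the kernel of its spectral projection onto the eigenvalues less than
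\[
\frac{b(b+2D)}{N_1N_2}=\frac{N_0^2-D^2}{N_1N_2}\longrightarrow2-2\cos\theta.
\]
Conjugate by $\sqrt w$ and extend by zero to all $t$. We obtain uniformly bounded tridiagonal operators on $\ell^2(|t|^\delta)$. They converge entrywise, hence strongly, to the operator in which $B/(N_1N_2)$ is replaced by $1$. That operator is diagonalized by the functions $e^{it\varphi}$ if $\delta=0$ and $L_t(\cos\varphi)$ if $\delta=1$, and has purely continuous spectrum $2-2\cos\varphi$.

Under strong convergence of uniformly bounded self-adjoint operators, the projections onto the negative spectrum converge strongly if $0$ is not an eigenvalue of the limit \cite[Theorem VIII.24]{RS}. Subtracting the threshold, we conclude that $\sqrt{w(t)w(t')}\,\mathcal K_\delta(t,t')$ tends to
\[
\frac1{2\pi}\int_{-\theta}^\theta e^{i(t-t')\varphi}d\varphi\quad(\delta=0),\qquad
\frac12\int_{\cos\theta}^1L_tL_{t'}\,ds\quad(\delta=1).
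\]
Finally, $W(t)/W(-t)\to(\sin\theta_1/\sin\theta_2)^{2t}$, while restoring the rescaling multiplies the entry by $(\sin\theta_1/\sin\theta_2)^{t'-t}/\sin\theta$. This proves \eqref{ax0} and \eqref{ax1}.

\smallskip
\emph{Step 2: a common half-plane.} Normalize $\xi_1=\bar\xi_2=ie^{i\theta/2}$, with $R_0=(0,\infty)$. Substitute
\[
\la e^{i\theta/2}+e^{-i\theta/2}=\sqrt{Q(\la)}\,e^{i\varphi/2},\qquad Q(\la)=\la^2+2\la\cos\theta+1.
\]
Then $\varphi$ runs over $(-\theta,\theta)$, $d\varphi=2\sin\theta\,d\la/Q$, and
\[
e_{u(t)}=\frac{i(-1)^{t-1/2}e^{it\varphi}}{\sqrt Q},\quad
a:=\cos\varphi-\cos\theta=\frac{2\la\sin^2\theta}{Q},\quad
\sin\varphi=\frac{(\la^2-1)\sin\theta}{Q}.
\]
Thus the limit in \eqref{ax0} is $P(u(t),d(t'))$.

Let $\psi$ and $a'$ correspond to $\mu$ in the same way. The Dirichlet--Mehler formula
\[
L_t(s)=\frac1\pi\int_{|\varphi|<\arccos s}\frac{e^{it\varphi}\,d\varphi}{\sqrt{2(\cos\varphi-s)}}
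\]
gives
\[
\int_{\cos\theta}^1L_tL_{t'}\,ds=\frac1{2\pi^2}\iint_{[-\theta,\theta]^2}e^{it\varphi-it'\psi}\,\Omega\,d\varphi\,d\psi,
\qquad\Omega=\log\left|\frac{\sqrt a+\sqrt{a'}}{\sqrt a-\sqrt{a'}}\right|.
\]
The function $\Omega$ is symmetric, vanishes on the boundary, and satisfies
\[
(\partial_\varphi-\partial_\psi)\Omega=\frac{a'\sin\varphi+a\sin\psi}{\sqrt{aa'}\,(a-a')}
=-\frac{\kappa(\la,\mu)\sqrt{Q(\la)Q(\mu)}}{\sin\theta}.
\]
Put $X_\pm=\frac12(e^{it\varphi-it'\psi}\pm e^{it\psi-it'\varphi})$. We may replace the exponential in the integral by $X_+$. We have $(\partial_\varphi-\partial_\psi)X_-=i(t+t')X_+$, and $X_-$ vanishes on the diagonal. Integrating by parts along the lines $\varphi+\psi=\text{const}$, we find that the limit in \eqref{ax1} is
\begin{equation}\label{anti}
\frac{i}{2\pi^2}\int_{R_0}\int_{R_0}\bigl(e_u(\la)e_v(\mu)-e_u(\mu)e_v(\la)\bigr)\kappa(\la,\mu)\,d\mu\,d\la,
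\end{equation}
where $u=u(t)$ and $v=u(-t')$.

For $u,v\in\Pi_0$, both $\widetilde K_H^{-1}(u,-v)$ and \eqref{anti} satisfy the recurrence \eqref{rec} in each variable. It expresses their values as fixed finite combinations of the values on the axis. So \eqref{anti} is the limit for all $u,v\in\Pi_0$.

Let $I^\pm$ be the integral defining $I_{0,0}$, with the $\mu$-ray turned slightly counterclockwise, respectively clockwise. Since $\kappa$ is antisymmetric, \eqref{anti} equals $\frac12(I^++I^-)$. The residue at $\mu=\la$ gives $I^+-I^-=-2P$. So \eqref{anti} equals both $P+I^+$ and $-(P-I^-)$. Increasing the lift of $v$ by $2\pi$ changes the signs of $G$ and of $\sqrt\mu$. We have therefore proved the cases $n'=n$ and $n'=n+3$ for $n=0$, and by symmetry for all $n$.

\smallskip
\emph{Step 3: the cases $n'=n+1,\,n+2$.} If $-v$ lies in the half-plane $x_n>0$, its lift lies in $\Pi_n$; similarly with the two variables exchanged. So $\widetilde K_H^{-1}$ and $P+I_{n,n'}$ satisfy the same inhomogeneous recurrences in $u\in\Pi_n$ and in $v\in\Pi_{n'}$. It is thus enough to treat $u_n=v_{n'}=\frac12$.

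Such $u,v$ lie in a common half-plane $x_j>0$: if $u_{n'}<0$ and $v_n<0$, then the third coordinate is positive for both. Hence $u\in\Pi_l$ and $v\in\Pi_{l'}$, where $|l-n|\le1$, $|l'-n'|\le1$ and $l'-l\in\{0,3\}$. The rays of $I_{n,n'}$ can be turned into those of $I_{l,l'}$ without meeting a pole, keeping $0<\arg\mu-\arg\la<2\pi$. Now Step 2 applies.

The same recurrence arguments, without the double integrals, extend \eqref{ax0} to $K_H^{-1}\to P$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The coupling functions at large distances}

For a lattice vector $\tau$ we have $e_{u+\tau}=m_\tau e_u$, where $m_\tau=\prod_j(\xi_j\la-\bar\xi_j)^{\tau_j}$ has modulus $1$ at $0$ and at $\infty$. The map $\tau\mapsto\hat\tau=\sum\tau_j\eta_j$ is a real linear isomorphism of the plane onto $\mathbb C$. If $\hat\tau/r\to z$, then
\begin{equation}\label{exp}
m_\tau(x/r)/m_\tau(0)\to e^{-\bar zx},\qquad m_\tau(r/x)/m_\tau(\infty)\to e^{-zx}.
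\end{equation}
Passing to subsequences, we assume that the phases $m_\tau(0)$ and $m_\tau(\infty)$ converge. They will drop out of the result.

Suppose $z\ne0$, and choose $n$ with $\lim\tau_n/r>0$. Write $\langle\la\rangle=\min(|\la|,1/|\la|)$, and let $c$ denote positive constants. We have
\[
|m_\tau(\la)|=\left|\frac{\la-\eta_n}{\la-\eta_{n+1}}\right|^{\tau_n}\left|\frac{\la-\eta_{n-1}}{\la-\eta_{n+1}}\right|^{\tau_{n-1}}.
\]
Within a small angle $\epsilon$ of $R_n$, the first quotient is at most $e^{-c\langle\la\rangle}$ and the second is $e^{O(\epsilon\langle\la\rangle)}$. So in a thin sector around $R_n$, for large $r$,
\begin{equation}\label{decay}
|m_\tau(\la)|\le e^{-cr\langle\la\rangle}.
\end{equation}
This remains true after dividing by any fixed power of the first quotient, which absorbs a pole of fixed order at $\eta_n$. By \eqref{exp} and \eqref{decay}, $z$ has an argument within $\pi/2$ of that of $R_n$. We use this argument to define $\sqrt z$, and its negative to define $\sqrt{\bar z}$.

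Extend $e_u$, $P$, $I$ and $G$ linearly to formal combinations $f$ of up-pointing triangles. Let $\alpha_k(f)$ be the coefficient of $\la^k$ in $e_f$ at $0$, and $\beta_k(f)$ the coefficient of $\la^{-k-1}$ at $\infty$. Say that $f$ has \emph{order} $k$ if $\alpha_l(f)=\beta_l(f)=0$ for all $l<k$.

Let $f,f'$ have orders $k,l$, and translate them by $\tau,\tau'$, where $\hat\tau/r\to z$ and $\hat\tau'/r\to y$. Let $\mathbf f$ be the limit of the row vector $(m_\tau(0)\alpha_k(f),\,m_\tau(\infty)\beta_k(f))$, and define $\mathbf f'$ likewise. We split each integral at modulus $1$ and substitute $x/r$ or $r/x$. Dominated convergence, justified by \eqref{decay} and $\kappa=O(|\la\mu|^{-1/2})$, gives the following.

\smallskip
(a) If $z+y\ne0$, then
\[
\pi r^{k+l+1}P(f+\tau,-(f'+\tau'))\to\mathbf f\,\bigl((-\partial)^k(-\partial')^l\mathcal P\bigr)\mathbf f'^T,\quad
\mathcal P=\diag\Bigl(\frac1{\bar z+\bar y},\frac1{z+y}\Bigr).
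\]
Here $\partial$ acts on $\bar z$ in the first row and on $z$ in the second. Similarly, $\partial'$ acts on $\bar y$ in the first column and on $y$ in the second.

\smallskip
(b) If $z,y\ne0$, then $I_{n,n'}(f+\tau,f'+\tau')=O(r^{-k-l-1})$. If also $z+y\neq0$, then (a) holds for $G$, with $\mathcal P$ replaced by
\begin{equation}\label{model}
\mathcal G=\diag(-i,i)\Bigl(\diag(\bar F,F)-\tfrac12\mathbf a(z)\mathbf a(y)^T\Bigr),
\end{equation}
where $F=\sqrt z/(\sqrt y\,(z+y))$ and $\mathbf a(z)=(\bar z^{-1/2},-z^{-1/2})^T$.

To verify \eqref{model}, note that both $G$ and $\mathcal G$ change sign when $n'$ is increased by $3$. So we may assume $n\le n'\le n+2$. The part where $\la$ and $\mu$ are both small contributes $iJ/\pi$ to the first diagonal entry, where
\[
J=\iint e^{-\bar zx-\bar yx'}\kappa(x,x')\,dx\,dx'=\int\frac{\kappa(\sigma,1)\,d\sigma}{\sigma\bar z+\bar y}.
\]
The last integral is along a ray of argument in $(-2\pi,0)$. Turning this ray through $2\pi$ reverses the sign of the integral. In doing so we pass the poles $1$ and $-\bar y/\bar z$, the latter at argument $\pi+\arg z-\arg y$. Hence
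\[
\frac{iJ}{\pi}=-\frac1{\bar z+\bar y}-\frac{i(\bar z-\bar y)}{2\sqrt{\bar z}\sqrt{\bar y}\,(\bar z+\bar y)}.
\]
The part where both are large gives the complex conjugate, because $\kappa(1/x,1/x')=-xx'\kappa(x,x')$. In the two mixed parts we use
\begin{equation}\label{mixed}
2\sqrt\la\sqrt\mu\,\kappa(\la,\mu)\to-1\quad(\la/\mu\to0),\qquad
2\sqrt\la\sqrt\mu\,\kappa(\la,\mu)\to1\quad(\la/\mu\to\infty).
\end{equation}
They contribute $-i/(2\sqrt{\bar z}\sqrt y)$ and $i/(2\sqrt z\sqrt{\bar y})$ to the off-diagonal entries. Adding $\mathcal P$ gives \eqref{model}.

\smallskip
(c) Let $z\ne0$, and let $v\in\Pi_{n'}$ be fixed. By (a) and \eqref{mixed}, $r^{k+1/2}G(f+\tau,-v)$ converges to
\[
g(v)=\int_{R_{n'}}e_v(\mu)\,\frac{d\mu}{\sqrt\mu}
\]
times a number that does not depend on $v$.

\subsection{The determinants}

Let $B$ be an even set of charge $2p\ge0$. On combinations of its up-pointing triangles define
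\[
\Phi_B(f)=\bigl((P(f,d))_{d\in B},\ \alpha_0(f),\beta_0(f),\dots,\alpha_{p-1}(f),\beta_{p-1}(f)\bigr).
\]
This map is given by a square matrix. Set $\gamma(B)=\gamma(-B)=\nu(B)|\det\Phi_B|$. If $p=0$, then $\gamma(B)=\omega(B)$ by \eqref{jac} and Proposition \ref{limit}.

Consider translates $B_i+\tau_i$ of finitely many even sets, with charges $q_i$ of sum zero, such that the limits $w_i$ of $\hat\tau_i/r$ are distinct. Let $2\mathsf p$ be the sum of the positive $q_i$. For a function $F(z,y)$, let $\{F\}$ be the $\mathsf p\times\mathsf p$ matrix with entries $((-\partial_z)^k(-\partial_y)^lF)(w_i,-w_j)$. Its rows are indexed by the pairs $(i,k)$ with $0\le k<q_i/2$, and its columns by the pairs $(j,l)$ with $0\le l<-q_j/2$.

The matrix $\mathcal C=\{1/(z+y)\}$ is a confluent Cauchy matrix. So $|\det\mathcal C|$ is a product of factorials times $\prod_{i<j}|w_i-w_j|^{q_iq_j/4}$, and is not zero. Set
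\[
E_r=\pi^{-2\mathsf p}\,r^{-\sum q_i^2/4}\,|\det\mathcal C|^2\prod_i\nu_{\tau_i}^{q_i}.
\]

\begin{lem}\label{asym}
We have
\begin{equation}\label{as0}
\omega\Bigl(\bigcup_i(B_i+\tau_i)\Bigr)=\Bigl(\prod_i\gamma(B_i)+o(1)\Bigr)E_r.
\end{equation}
If the system is the set $S_r$ of Theorem \ref{main}, with $C$ and the $A_i$ even, then also
\begin{equation}\label{as1}
\omega_\odot(S_r)=\Bigl(\omega_\odot(C)\prod_{i=1}^m\gamma(A_i)+o(1)\Bigr)\sqrt{E_r}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{jac} and Proposition \ref{limit}, we must estimate the determinants of $P$ and $G$ on the removed triangles.

For each $B_i$ of charge $2p>0$, make a unitary change of its rows so that the $j$th new row is annihilated by the first $j-1$ coordinates of $\Phi_{B_i}$. Call the last $2p$ of these rows \emph{outer}. They form pairs of orders $k=0,\dots,p-1$, and they satisfy $P(f,d)=0$ for all $d\in B_i$. Multiply the pair of order $k$ by $r^{k+1/2}$. For the sets of negative charge do the same with the columns, using $\Phi_{-B_i}$. Call all other rows and columns \emph{inner}. The determinant has been multiplied by $r^{\sum q_i^2/4}$.

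Consider $P$ first. By (a), the new matrix converges to a block diagonal one. It has one block for the inner rows and columns of each $B_i$, and one block for all outer rows and columns. The outer block is $\pi^{-1}\diag(\bar{\mathcal C},\mathcal C)$, multiplied on both sides by the $2\times2$ matrices formed by the vectors $\mathbf f$ of the pairs. Up to phases, the inner blocks and these $2\times2$ matrices are the diagonal blocks of the triangular matrices $\Phi$. This proves \eqref{as0}.

Now consider $G$ on $S_r$, indexing the columns as $-v$ with the same lifts as the rows. If $G[C]$ has odd order, then so does $G[S_r]$, and both determinants vanish by skew-symmetry. So assume that the order is even.

By (b), the inner blocks of the holes other than $C$ have the same limits as before, up to sign, and they again split off. By (c), what remains has the form
\[
\begin{pmatrix}G[C]&g\,\mathbf b^T\\ \mathbf b'g^T&\mathcal O\end{pmatrix}
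\]
for some vectors $\mathbf b,\mathbf b'$. Here $\mathcal O$ is the outer block, built from $\mathcal G$ instead of $\mathcal P$. The determinant of this matrix is
\[
\det G[C]\det\mathcal O-\bigl(g^T\operatorname{adj}(G[C])\,g\bigr)\bigl(\mathbf b^T\operatorname{adj}(\mathcal O)\,\mathbf b'\bigr).
\]
The adjugate of a skew-symmetric matrix of even order is skew-symmetric, so the second term vanishes.

It remains to show that the matrix of derivatives of $\mathcal G$ has determinant of modulus $|\det\mathcal C|^2$. By central symmetry, the points $z=w_i$ and the points $y=-w_j$ are the same, with the same multiplicities, and we give them the same arguments. Multiplying a function by $h(z)/h(y)$ acts triangularly on derivatives, and therefore leaves the determinant of its matrix unchanged. Since
\[
F=\frac{\sqrt z}{\sqrt y}\cdot\frac1{z+y},\qquad
F-\frac1{\sqrt z\sqrt y}=-\frac{\sqrt y}{\sqrt z}\cdot\frac1{z+y},
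\]
we get $\det\{F\}=\det\mathcal C$ and $\det\{F-z^{-1/2}y^{-1/2}\}=(-1)^{\mathsf p}\det\mathcal C$.

Let $\mathbf s$ be the column of derivatives of $z^{-1/2}$, and put $\sigma=\mathbf s^T\{F\}^{-1}\mathbf s$. By the formula for a rank one perturbation of a determinant, $1-\sigma=(-1)^{\mathsf p}$. Applied to \eqref{model}, the same formula gives the modulus
\[
|\det\mathcal C|^2\,\bigl|1-\tfrac12(\sigma+\bar\sigma)\bigr|=|\det\mathcal C|^2.
\]
Taking square roots proves \eqref{as1}.
\end{proof}

Lemma \ref{asym} extends to all finite sets of even charge, even if some components are odd. Indeed, enclose such a set $A$ in a lattice hexagon $Z$, and classify tilings according to the family $\Lambda$ of their lozenges that overlap $Z$. The finitely many possible sets $A\cup\Lambda$ are connected and have the charge of $A$, so they are even. Put $\gamma(A)=\sum_\Lambda\gamma(A\cup\Lambda)$ and add up the formulas. In \eqref{as1} one sums only over centrally symmetric choices. The same decomposition shows that the limits defining $\omega$ and $\omega_\odot$ always exist.

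Dividing the square of \eqref{as1} by \eqref{as0} will give \eqref{eqmain}, once we know that the constants $\gamma$ do not vanish.

\subsection{Positivity of the constants}

\begin{lem}\label{pos}
If $A$ is a hole of even charge, then $\gamma(A)>0$.
\end{lem}

\begin{proof}
We may assume that the charge is $2p\ge0$. First consider the row $Y=\{u(t):0<t<2p\}$. For a combination $f$ of its triangles, $(\xi_2\la-\bar\xi_2)e_f$ is a polynomial of degree less than $2p$ in the M\"obius function $(\xi_1\la-\bar\xi_1)/(\xi_2\la-\bar\xi_2)$. If $f$ has order $p$, this polynomial has two zeros of multiplicity $p$, so $f=0$. Thus $\gamma(Y)>0$.

\smallskip
\emph{A random tiling around $Y$.} Remove from $H$ both $Y$ and a distant translate of $-Y$. By \eqref{as0}, the probability that a uniformly random tiling contains a given finite family $\Lambda$ of disjoint lozenges outside $Y$ tends to $\gamma(Y\cup\Lambda)/\gamma(Y)$, as $H\to\infty$ and then $r\to\infty$. By compactness, these numbers define a random tiling of the complement of $Y$.

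Taking a Schur complement, we see that this probability is $|\det P_Y[\Lambda]|$ times the product of the entries of $K$ along $\Lambda$, where
\[
P_Y(u,d)=P(u,d)-\sum_{k<p}\bigl(\alpha_k(u)P(f_k,d)+\beta_k(u)P(f'_k,d)\bigr).
\]
Here $f_k,f_k'$ form the basis of combinations on $Y$ dual to the $\alpha_k,\beta_k$; they have order $k$. We have $\alpha_k(u),\beta_k(u)=O(|u|^k)$. By (a), $P(f_k,d)$ and $P(f_k',d)$ are $O(|d|^{-k-1})$, and $P(u,d)=O(1/|u-d|)$.

So $P_Y=P+O(1/\ell)$ when $|u|$ and $|d|$ are both comparable to $\ell$. At such distances, a lozenge $\{d,d+\varepsilon_j\}$ has probability $\theta_j/\pi+o(1)$, and lozenges far from each other have covariance $o(1)$.

We use height functions \cite{Thu}. Direct each lattice edge counterclockwise around its up-pointing triangle. For a tiling $\T$, let $1_\T(e)$ be $1$ if the edge $e$ is the short diagonal of a lozenge of $\T$, and $0$ otherwise. Along an edge on a line $x_j=\text{const}$, let the height increase by $\theta_j/\pi-1_\T(e)$. The height then has period $2p$ around the hole.

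Let $Z_\ell$ be the regular hexagon of side $\ell$ centered at $O$. Fix $\ell_0$ large, with $A\cup Y$ in the interior of $Z_{\ell_0}$. Measure the heights on $\partial Z_\ell$ by walking from $\partial Z_{\ell_0}$ along a fixed lattice ray, and then less than one turn along $\partial Z_\ell$. By the above estimates and Chebyshev's inequality, each of these heights is $o(\ell)$ in probability, uniformly. Since the increments are bounded, so is their maximum modulus.

We can therefore choose a large $\ell$ and a tiling $\T$ of the complement of $Y$ with the following two properties. These heights are at most $\epsilon\ell$ in modulus, for a prescribed small $\epsilon$. Also, the family $\Lambda$ of lozenges of $\T$ that overlap $Z_\ell$ has positive probability, that is, $\gamma(Y\cup\Lambda)>0$.

Take a directed path in the annulus between $\partial Z_{\ell_0}$ and $\partial Z_\ell$ that joins the two boundaries, in either direction. Suppose that it has $n$ edges, $n'$ of which are diagonals of $\T$. Then $n\ge\ell-\ell_0$, and the height increases along the path by at least $n\min_j\theta_j/\pi-n'$. On the other hand, the path winds $O(n/\ell_0)$ times around $O$, so the increase is at most $\epsilon\ell+O(\ell_0+pn/\ell_0)$. With $\ell_0$ large, $\epsilon$ small and then $\ell$ large, we conclude that $n'\ge6\ell_0$.

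\smallskip
\emph{Gluing.} Call an integer function $h$ on the vertices of the annulus \emph{admissible} if $h(y)-h(x)\le1_\T(xy)$ for every directed edge $xy$. Then the non-negative integers $1_\T(xy)-h(y)+h(x)$ sum to $1$ around each unit triangle of the annulus, and so mark the diagonals of a new tiling. Maxima and minima of admissible functions are admissible.

Let $\T'$ be a tiling of the complement of $A$. The height functions of $\T'$ and $\T$ have the same period. Their difference, normalized to vanish at a point of $\partial Z_{\ell_0}$, is therefore an admissible function $h_0$, with $|h_0|\le6\ell_0$ on $\partial Z_{\ell_0}$.

Let $h_+(x)$ be the least number of diagonals of $\T$ on a directed path in the annulus from $\partial Z_\ell$ to $x$. Let $-h_-(x)$ be the least number on such a path from $x$ to $\partial Z_\ell$. Both $h_+$ and $h_-$ are admissible. Hence so is $\max(h_-,\min(h_0,h_+))$, which equals $0$ on $\partial Z_\ell$ and $h_0$ on $\partial Z_{\ell_0}$.

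This yields a tiling of the complement of $A$ that agrees with $\T'$ inside $Z_{\ell_0}$ and with $\T$ outside $Z_\ell$. So $B=Y\cup\Lambda$ contains $A$, and $B\setminus A$ can be tiled. Replacing the hole $B$ by $A$ thus cannot decrease the number of tilings. Applying \eqref{as0} with a distant translate of $-Y$, we get $\gamma(A)\ge\gamma(B)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{pos}, $\omega(C)=\gamma(C)$ and all the $\gamma(A_i)$ are positive. So \eqref{as0} and \eqref{as1} give $\omega(S_r)>0$ for large $r$, and \eqref{eqmain}.

It remains to show that $\omega_\odot(C)>0$ if $C$ is a fern of length $2a$ with $a$ even. We may take it horizontal. Up to forced lozenges, $C$ consists of the triangles $\pm u(t)$, $t\in U$, where $U$ and $-U$ partition the half-integers $|t|<a$.

Put $s_0=\cos\theta_0$, $X_t=L_t(s_0)$ and $X'_t=L_t'(s_0)$. Legendre's equation reads $\mathcal LL_t=t^2L_t$, where $\mathcal L=\frac14-\frac d{ds}(1-s^2)\frac d{ds}$. Together with \eqref{ax1}, it shows that $G[C]$ is, up to non-zero row and column factors, the matrix
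\[
\left(\frac{X_tX'_{t'}-X'_tX_{t'}}{t+t'}\right)_{t,t'\in U}.
\]
Let $(c_{t'})$ be a null vector. Define polynomials $F_1,F_2$ of degree less than $a$ by
\[
\frac{F_1(t)}{\prod_{t'\in U}(t+t')}=\sum_{t'\in U}\frac{c_{t'}X'_{t'}}{t+t'},\qquad
\frac{F_2(t)}{\prod_{t'\in U}(t+t')}=\sum_{t'\in U}\frac{c_{t'}X_{t'}}{t+t'}.
\]
Then $X_tF_1(t)-X_t'F_2(t)$ vanishes on $U$. It also vanishes on $-U$, because $X$ and $X'$ are even.

Take either the even parts of $F_1,F_2$, or their odd parts divided by $t$, and write them as $f_1(t^2),f_2(t^2)$. Then $\deg f_i<a/2$, and the functional
\[
h\mapsto(f_1(\mathcal L)h)(s_0)-(f_2(\mathcal L)h)'(s_0)
\]
vanishes on the $L_t$ with $|t|<a$, hence on all polynomials of degree less than $a$. It involves only derivatives at $s_0$ of order less than $a$, so it is zero. Its two terms, when non-zero, have exact orders of different parity, so $f_1=f_2=0$.

Thus $F_1=F_2=0$. Since $X_t$ and $X_t'$ never vanish together, all $c_{t'}$ are zero. Therefore $\det G[C]\ne0$, and $\omega_\odot(C)>0$ by \eqref{jac}.
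\end{proof}

\section{Concluding remarks}

We have shown that, for distant holes of even charge, the square root phenomenon depends neither on collinearity nor on the special shape of a fern. Formulas \eqref{as0} and \eqref{as1} say more. In the metric $|\hat\tau|$, two holes of charges $q$ and $q'$ interact in $\omega$ with the electrostatic exponent $qq'/2$ of \cite{Cscal}, whatever their shapes, and in $\omega_\odot$ with the exponent $qq'/4$.

We have not been able to remove the parity assumption. Each hole of odd charge creates a further branch point of the coupling function, and Proposition \ref{limit} handles only one. We expect the following.

\begin{con}
Equality \eqref{eqmain} holds for holes $A_1,\dots,A_m$ of arbitrary charges, provided that the sum of their charges is even.
\end{con}

Our proof also lets the hexagon grow before the holes are separated. It would be desirable to treat holes at distances comparable to the size of the hexagon.

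\end{document}
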